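\documentclass[11pt, oneside]{amsart}
\usepackage{amsmath, amssymb, amsthm, enumitem}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{corollary}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\MS}{\mathbb{A}}
\newcommand{\App}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\seg}{\mathrm{seg}}
\newcommand{\sW}{\overline{W}}
\newcommand{\WT}{W_{\mathrm T}}
\newcommand{\Cf}{C_f}

\begin{document}

\title[Axioms for affine $\Lambda$-buildings]{A short proof of the equivalence of axioms for affine $\Lambda$-buildings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bennett and Schwer showed that eleven systems of axioms define the same class of affine $\Lambda$-buildings. We give a short, self-contained proof. Its combinatorial part covers an apartment by finitely many apartments through a given chamber at infinity and follows one ray through this cover. Its metric part rests on the observation that a Weyl compatible metric is monotone for the dominance order.
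\end{abstract}

\maketitle

\section{Introduction}

Which axioms of an affine building can actually be checked depends on how the space at hand was constructed. It is therefore useful to have several equivalent definitions. For the $\R$-buildings of Bruhat and Tits \cite{BT, Tits} these were supplied by Parreau \cite{Parreau}. For Bennett's affine $\Lambda$-buildings \cite{Bennett}, where distances lie in an ordered abelian group, the corresponding theorem is due to Bennett and Schwer \cite[Theorem~3.3]{BS}. It grew out of the preprints \cite{Bennett2, Schwer}. The constructions of $\Lambda$-buildings in \cite{HIL} and \cite{Appenzeller} proceed through such alternative axioms.

The proof in \cite{BS} moves back and forth between the residues and the building at infinity, and it imports several steps from \cite{Parreau} and \cite{Diss}. Our proof is built around a single equivalence, stated with the abbreviations of Section~\ref{Sec_def}:
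$$
\text{(A4) and (SC)}\quad\Longleftrightarrow\quad\text{(GG) and (CO)}.
$$
Either side implies that an apartment is covered by finitely many apartments containing a prescribed chamber at infinity. Follow a ray through such a cover. Its first piece gives (GG), its last piece gives (A4), and the passage from one piece to the next gives (CO). This replaces the induction on gallery distances, the lifting of galleries and the separate proof of (A4) in \cite[4.3, 6.6, 8.1]{BS}. It needs neither a metric nor a spherical building.

The metric is treated by a monotonicity lemma. We thereby avoid the subdivision of metric segments in \cite[Lemma~7.9]{BS}, which is delicate for a general Weyl compatible metric (see Remark~\ref{Rem_segments}). We quote only standard facts on root systems, the axioms for simplicial buildings, and the fact that apartments of such buildings are closed under projections.

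Several ingredients are known, although we prove them all. Splitting an apartment along a gallery at infinity appears in \cite[Prop.~1.8]{Parreau} and, for masures, in \cite[Prop.~3.7]{Hebert}. Our point is that it needs no building at infinity, and not even (A4). Bennett \cite{Bennett2} already states, for the standard metric, that (A4) and (SC) suffice, while \cite{BS} assumes the triangle inequality in addition. Section~\ref{Sec_exchange}, Corollary~\ref{Cor_opposite} and Propositions~\ref{Prop_sFC} and~\ref{Prop_BI} adapt arguments from \cite{Bennett2} and \cite[Section~5, 7.3, 7.6, 9.1]{BS}. Descending in the dominance order along root directions is an idea from majorization theory, for which see Eaton and Perlman \cite{EP}. The estimate in Proposition~\ref{Prop_A5} is the usual one for vector-valued distances; compare \cite[5.2.8]{Cornut}.

\subsection*{Organization of the paper}
Section~\ref{Sec_def} collects the axioms. In Section~\ref{Sec_main} we state the theorem and deduce it from the results of the later sections. Sections~\ref{Sec_convex} to~\ref{Sec_cover} are combinatorial, and Sections~\ref{Sec_retr} and~\ref{Sec_infinity} deal with the metric.

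\section{Definitions and axioms}\label{Sec_def}

Let $\Phi$ be a root system in the sense of \cite{Humphreys}, not necessarily crystallographic or irreducible, with basis $\Pi$ and Weyl group $\sW$. Let $F\subset\R$ be a field containing all values of co-roots on roots, put $V=\mathrm{span}_F\Phi$, and let $\Lambda\neq0$ be a totally ordered $F$-vector space. The \emph{model space} is $\MS=V\otimes_F\Lambda$. Co-roots define linear maps $\alpha^\vee\colon\MS\to\Lambda$, and $\sW$ acts through $s_\alpha(x)=x-\alpha^\vee(x)\alpha$. If $\omega_\alpha\in V$ are the fundamental weights, then $x=\sum_{\alpha\in\Pi}\alpha^\vee(x)\omega_\alpha$. We put $W=\MS\rtimes\sW$ and fix a subgroup $\WT=\mathrm T\rtimes\sW$, where $\mathrm T$ is any $\sW$-invariant group of translations. Neighborhoods in $\MS$ refer to the $\sW$-invariant norm
$$
\|x\|=\sum_{\alpha\in\Phi^+}|\alpha^\vee(x)|.
$$

\emph{Walls} and \emph{half-apartments} are the sets $\{\alpha^\vee=k\}$ and $\{\alpha^\vee\geq k\}$ with $\alpha\in\Phi$ and $k\in\Lambda$. A set is \emph{convex} if it is the intersection of finitely many half-apartments, possibly none. Let $\Cf=\{\alpha^\vee\geq0\text{ for all }\alpha\in\Pi\}$. A \emph{Weyl chamber} is a set $x+C$ with \emph{base point} $x\in\MS$ and \emph{direction} $C=w\Cf$, $w\in\sW$. Its faces are the \emph{Weyl simplices}, and those of co-dimension one are its \emph{panels}. The \emph{type} of a Weyl simplex is the face of $\Cf$ in its $W$-orbit. A \emph{sub-face} of a Weyl simplex is a translate contained in it; for a chamber we say \emph{sub-chamber}.

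We fix a $W$-invariant $\Lambda$-valued metric $d$ on $\MS$. The \emph{segment} $\seg(x,y)$ consists of all $p\in\MS$ with $d(x,p)+d(p,y)=d(x,y)$.

Let $X$ be a set and $\App$ a set of injections $\MS\to X$, called \emph{charts}. Their images are the \emph{apartments}, and the notions above are transported to $X$ by the charts. Throughout the paper we assume:
\begin{itemize}[leftmargin=4em]
\item[(A1)] If $f\in\App$ and $w\in\WT$, then $f\circ w\in\App$.
\item[(A2)] For $f,g\in\App$ the set $f^{-1}(g(\MS))$ is convex, and on it $f=g\circ w$ for some $w\in\WT$.
\item[(A3)] Any two points lie in a common apartment.
\end{itemize}
Then $d$ induces a function $d\colon X\times X\to\Lambda$. The pair $(X,\App)$ is an \emph{affine $\Lambda$-building} if it also satisfies:
\begin{itemize}[leftmargin=4em]
\item[(A4)] Any two Weyl chambers have sub-chambers in a common apartment.
\item[(A5)] For every apartment $A$ and $x\in A$ there is a retraction $r\colon X\to A$ which does not increase $d$ and has $r^{-1}(x)=\{x\}$.
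\item[(A6)] Three apartments that meet pairwise in half-apartments have a common point.
\end{itemize}

\emph{Parallelism} of Weyl simplices of $X$ is the equivalence relation generated by translation inside apartments. The class of $P$ is written $\partial P$. Two Weyl chambers are parallel exactly if they share a sub-chamber, and their classes are the \emph{chambers at infinity}. Let $\partial X$ be the set of all classes and $\partial A$ the set of those represented in the apartment $A$. We say that $A$ \emph{contains} the elements of $\partial A$. The alternatives to (A5) and (A6) are:
\begin{itemize}[leftmargin=4em]
\item[(TI)] The function $d$ satisfies the triangle inequality on $X$.
\item[(BI)] $\partial X$ is a spherical building with apartments $\partial A$, each being the Coxeter complex of directions in $A$.
\item[(EC)] If apartments $A$ and $B$ meet in a half-apartment with wall $M$, then $(A\setminus B)\cup(B\setminus A)\cup M$ is an apartment.
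\item[(SC)] If a Weyl chamber $S$ meets an apartment $A$ in a panel $P$ of $S$, and $M$ is the wall of $A$ through $P$, then two different apartments contain $M\cup S$ and meet $A$ in half-apartments.
\end{itemize}

Two Weyl chambers based at $x$ have the same \emph{germ} if their intersection is a neighborhood of $x$ in both. A set \emph{contains} the germ $\Delta_xS$ of $S$ if it contains a neighborhood of $x$ in $S$. Two Weyl chambers based at $x$ are \emph{opposite} if their germs are those of $x+C$ and $x-C$ in some apartment. The atlas conditions are:
\begin{itemize}[leftmargin=4em]
\item[(LA)] Any two germs lie in a common apartment.
\item[(GG)] Any two germs with the same base point lie in a common apartment.
\item[(CO)] Any two opposite Weyl chambers lie in a unique common apartment.
\item[(sFC)] If $\mu$ is a germ at $x$, then every segment of every apartment is covered by finitely many Weyl chambers based at $x$, each of which lies in an apartment containing $\mu$.
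\end{itemize}

\begin{remark}\label{Rem_conventions}
We have made explicit two conventions on which the proof in \cite{BS} also relies. First, $d$ is invariant under all translations. The definition in \cite{BS} names only $\WT$, but invariance under all translations is invoked in \cite[Lemma~9.2]{BS}. Second, germs are defined there by $d$-balls, with the understanding that the germs at a point of $\MS$ form a Coxeter complex \cite[Theorem~4.1]{BS}. They then agree with ours by Remark~\ref{Rem_germs}.

One may also admit only the walls of reflections in $\WT$. This makes (A2) more restrictive and affects none of our arguments.
\end{remark}

\section{Main result}\label{Sec_main}

\begin{definition}[{\cite[Definition~3.1]{BS}}]
The metric $d$ on $\MS$ is \emph{Weyl compatible} if it has the following two properties.
\begin{itemize}[leftmargin=4em]
\item[(W1)] Let $S$ be a Weyl chamber, $P_1$ and $P_2$ Weyl simplices of the same type, and $\lambda\in\Lambda$. Suppose that for each sub-face $P_1'\subset P_1$ there is a sub-face $P_2'\subset P_2$ such that every $y\in P_2'$ admits an $x\in P_1'$ with $|d(v,x)-d(v,y)|\leq\lambda$ for all $v\in S$. Then $P_2$ is a translate of $P_1$.
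\item[(W2)] Every wall that strictly separates $x$ from $y$ meets $\seg(x,y)$.
\end{itemize}
\end{definition}

\begin{thm}[Bennett--Schwer]\label{MainThm}
Let $d$ be Weyl compatible and let $(X,\App)$ satisfy (A1)--(A3). Then the following sets of conditions are equivalent.
\begin{enumerate}
\item (A4), (A5), (A6); that is, $(X,\App)$ is an affine $\Lambda$-building.
\item (A4), (A5), (EC).
\item (A4), (A5), (SC).
\item (A4), (TI), (A6).
\item (A4), (TI), (EC).
\item (A4), (TI), (SC).
\item (TI), (GG), (CO).
\item (GG), (CO).
\item (LA), (CO).
\item (A4), (sFC), (EC).
\item (A4), (BI), (A6).
\end{enumerate}
\end{thm}

The later sections establish these implications:
$$
\begin{array}{rll}
\text{(i)}&\text{(SC)}\Rightarrow\text{(EC)}\Rightarrow\text{(A6)},\quad\text{(A6)}+\text{(BI)}\Rightarrow\text{(SC)}&\text{(\ref{Prop_easy}, \ref{Prop_BISC})}\\[2pt]
\text{(ii)}&\text{(A4)}+\text{(SC)}\Leftrightarrow\text{(GG)}+\text{(CO)}&\text{(\ref{Cor_core})}\\[2pt]
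\text{(iii)}&\text{(A4)}+\text{(SC)}\Rightarrow\text{(LA), (sFC), (A5)}&\text{(\ref{Prop_sFC}, \ref{Prop_A5})}\\[2pt]
\text{(iv)}&\text{(A4)}+\text{(TI)}\Rightarrow\text{(BI)},\quad\text{(A4)}+\text{(sFC)}\Rightarrow\text{(BI)}&\text{(\ref{Prop_BI}, \ref{Prop_BD})}
\end{array}
$$

\begin{proof}[Proof of Theorem~\ref{MainThm}]
Axiom (A5) implies (TI): retract a triangle onto an apartment containing two of its vertices. Hence each of (1)--(6) and (10) implies (11), by (i) and (iv). Item (11) implies (A4) and (SC) by (i), and each of (7)--(9) does so by (ii). Conversely, (i)--(iv) show that (A4) and (SC) together imply every condition named in the theorem.
\end{proof}

\section{Convex sets}\label{Sec_convex}

A \emph{line} in $\MS$ is a set $x+\Lambda\xi$ with $0\neq\xi\in V$. A convex set meets a line in a closed interval, possibly empty or unbounded. A \emph{ray} of the Weyl chamber $x+w\Cf$ is a set $x+\Lambda_{\geq0}\,w\xi$, where $\xi\in V$ and $\alpha^\vee(\xi)>0$ for all $\alpha\in\Pi$.

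\begin{lemma}\label{Lem_convex}
Let $K\subset\MS$ be convex, and let $R$ be a ray of $S=x+C$.
\begin{enumerate}[label=(\alph*)]
\item If $K$ contains $x$ and another point of $R$, then $K$ contains $\Delta_xS$.
\item If $K$ contains a terminal part of $R$ or a sub-chamber of $S$, then $K+C\subset K$.
\item If finitely many convex sets cover $R$, then one contains $\Delta_xS$ and one contains a sub-chamber of $S$. For each $z\in R$, one of them contains $z$ and a later point of $R$.
\item Let $P$ be a panel of $S$, let $D\supset S$ be the half-apartment whose wall contains $P$, and let $U\subset D$ be the Weyl chamber having the panel $P^-=2x-P$. If $K$ contains $P\cup U$, or sub-chambers of both $S$ and $U$, then $K$ is $\MS$ or a translate of $D$.
\end{enumerate}
\end{lemma}
\begin{proof}
In (a), (b) and (d) we may assume $K=\{\alpha^\vee\geq k\}$. The form $\alpha^\vee$ has constant sign on $C$ and is strictly monotone on $R$. In (a), either $\alpha^\vee(x)>k$ or this sign is positive. In (b) it is positive. In (d), $\alpha^\vee$ is non-negative on the directions of $P$ and of $U\supset P^-$. So it is constant on $P$, and $K$ is a translate of $D$. Part (c) follows from (a) and (b), since $R$ is covered by finitely many closed intervals and $\Lambda$ is densely ordered.
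\end{proof}

By (A2), two intersecting apartments $A$ and $B$ admit a \emph{transition map} $A\to B$, which fixes $A\cap B$ and is given in charts by an element of $\WT$. Thus a Weyl simplex or half-apartment of $A$ that lies in $B$ is one of $B$, and $A\subset B$ forces $A=B$. Lemma~\ref{Lem_convex}(b), applied to $A\cap B$, gives the following.

\begin{corollary}\label{Cor_cone}
If $S$ is a Weyl chamber based at $x$, then every apartment containing $x$ and $c=\partial S$ contains $S$. In particular $x$ and $c$ determine $S$, and we write $S=x+c$.
\end{corollary}

\section{Exchange axioms}\label{Sec_exchange}

In the situation $S\cap A=P\subset M$ of (SC) we use the following notation. The base point of $S$ is $x$, the two halves of $A$ bounded by $M$ are $D_1$ and $D_2$, and $U_i\subset D_i$ is the Weyl chamber with panel $P^-$.

\begin{lemma}\label{Lem_SC}
An apartment containing $D_i\cup S$ meets $A$ exactly in $D_i$. The conclusion of (SC) holds if and only if such an apartment exists for both $i=1$ and $i=2$.
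\end{lemma}
\begin{proof}
Let $E\supset S$ be an apartment. Then $A\cap E$ is not a neighborhood of $x$ in $A$, for otherwise it would be one in $E$ and would meet $S\setminus P$. So $A\cap E\supset D_i$ forces $A\cap E=D_i$, which gives the first claim and sufficiency. For the same reason each apartment $E$ provided by (SC) meets $A$ in some $D_i$. No half-apartment of $E$ contains $D_i\cup S$, so $i$ determines $E$, and both values of $i$ must occur.
\end{proof}

\begin{prop}\label{Prop_easy}
(SC) implies (EC), and (EC) implies (A6).
\end{prop}
\begin{proof}
Assume (SC). Let $A\cap B$ be a half-apartment with wall $M$, and let $D_A\subset A$ and $D_B\subset B$ be the other halves. Choose a Weyl chamber $S\subset D_B$ with a panel in $M$. By Lemma~\ref{Lem_SC} some apartment $E$ contains $D_A\cup S$. The convex set $E\cap B$ contains $M\cup S$, hence $D_B$. So $D_A$ and $D_B$ are the two halves of $E$ bounded by $M$, which is (EC).

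Assume (EC), and let $A_1,A_2,A_3$ violate (A6). Let $E$ be the apartment that (EC) produces from $A_1$ and $A_2$. It contains $A_1\cap A_3$ and $A_2\cap A_3$. These are disjoint half-apartments of $A_3$, so no half-apartment of $A_3$ contains both. Hence $E=A_3$. But $E$ contains the wall of $A_1\cap A_2$, a contradiction.
\end{proof}

\begin{prop}\label{Prop_BISC}
(A6) and (BI) imply (SC).
\end{prop}
\begin{proof}
An apartment of a building that contains a chamber and a panel also contains the projection of the chamber to the panel \cite[Section~4.9]{AB}. In the situation of Lemma~\ref{Lem_convex}(d), taken inside an apartment $A$, the projection of $\partial U$ to $\partial P$ is $\partial S$. Therefore:
\begin{itemize}
\item[$(*)$] an apartment $B\neq A$ containing $\partial U$ and $\partial P$ meets $A$ in a translate of $D$.
\end{itemize}

Now let $S\cap A=P$ as in (SC). By (BI) there are apartments $A_i$ containing $\partial S$ and $\partial U_i$. By $(*)$, the set $D_i'=A\cap A_i$ is $A$ or a translate of $D_i$. If it contains $x$, then $A_i\supset D_i\cup S$ by Corollary~\ref{Cor_cone}, and $D_i'=D_i$ by Lemma~\ref{Lem_SC}. So in every case $D_i'$ is a half-apartment contained in $D_i$. In particular $A_1\neq A_2$.

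The panels $\partial P$ and $\partial P^-$ are opposite in $\partial A_1$, as one sees in the wall of $D_1'$. Since $A_2$ contains $\partial S$ and $\partial P^-$, statement $(*)$ applied inside $A_1$ shows that $A_1\cap A_2$ is a half-apartment. By (A6), $D_1'$ meets $D_2'$. This forces $D_i'=D_i$, whence $A_i\supset D_i\cup S$ for both $i$.
\end{proof}

\section{Local structure}\label{Sec_local}

In this section we assume (GG). Let $T$ and $U$ be Weyl chambers based at $x$, and choose an apartment containing their germs. Let $\ell(T,U)$ be the number of its walls through $x$ that separate the two germs. A panel of $T$ \emph{separates} $T$ from $U$ if, near $x$, it lies in one of these walls. By (A2) neither notion depends on the apartment. As in any finite Coxeter complex, $T$ and $U$ are opposite if and only if $\ell(T,U)=|\Phi^+|$, and if and only if every panel of $T$ separates $T$ from $U$.

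\begin{lemma}\label{Lem_step}
Let $T,T',U$ be Weyl chambers based at $x$ such that $P=T\cap T'$ is a panel of $T$ and of $T'$. If $P$ does not separate $T$ from $U$, then $\ell(T',U)=\ell(T,U)+1$.
\end{lemma}
\begin{proof}
Let the apartment $E$ contain the germs of $T$ and $U$, and let $E'$ contain those of $T'$ and $U$. Near $x$, the set $E\cap E'$ contains $P$ and $U$. If a half-apartment of $E$ contained $E\cap E'$ but not $\Delta_xT$, its wall would contain $P$ near $x$ and would separate $\Delta_xT$ from $\Delta_xU$. This is excluded, so $E'$ contains all three germs. In $E'$ the germs of $T$ and $T'$ are separated only by the wall of $P$, and $\Delta_xU$ lies on the side of $\Delta_xT$.
\end{proof}

\begin{corollary}\label{Cor_opposite}
Every apartment $B$ through the base point $x$ of a Weyl chamber $U$ contains a Weyl chamber opposite $U$.
\end{corollary}
\begin{proof}
Choose $T\subset B$ based at $x$ with $\ell(T,U)$ maximal. By Lemma~\ref{Lem_step}, every panel of $T$ separates $T$ from $U$.
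\end{proof}

We shall use the following weak form of (A4).
\begin{itemize}[leftmargin=4em]
\item[(wA4)] Any two chambers at infinity are joined by a finite sequence of such chambers in which consecutive terms lie in a common apartment.
\end{itemize}

\begin{prop}\label{Prop_COSC}
(GG) and (CO) imply (SC) and (wA4).
\end{prop}
\begin{proof}
Let $S\cap A=P$ as in Section~\ref{Sec_exchange}, and let $T_i\subset D_i$ be the Weyl chamber with panel $P$. All walls of $A$ through $x$ except $M$ separate $T_i$ from $U_i$. So $S$ is opposite $U_i$ by Lemma~\ref{Lem_step}, and (CO) gives an apartment containing $S\cup U_i$. It contains $D_i$ by Lemma~\ref{Lem_convex}(d). Now Lemma~\ref{Lem_SC} yields (SC).

Let $S$ and $T$ be Weyl chambers with the same base point. An apartment containing their germs contains Weyl chambers $S^-$ and $T^-$ opposite $S$ and $T$, respectively. By (CO), the sequence $\partial S,\partial S^-,\partial T^-,\partial T$ is as required in (wA4). The general case follows, since by (A3) any two points are the base points of two parallel Weyl chambers.
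\end{proof}

\section{Finite covers}\label{Sec_cover}

\begin{lemma}\label{Lem_cover}
Assume (SC) and (wA4), and let $c$ be a chamber at infinity. Then every apartment is covered by finitely many apartments containing $c$.
\end{lemma}
\begin{proof}
By (wA4), $c$ is reached from any chamber at infinity in finitely many steps, each between two chambers adjacent in some apartment. By induction it suffices to prove the following: if $c$ and $c'$ are adjacent in an apartment $E$, then any apartment $B$ containing $c$ is covered by at most two apartments containing $c'$.

Identify $E$ with $\MS$, and let $C$ and $C'$ be the directions of $c$ and $c'$. Write
$$
E\cap B=\{\gamma^\vee\geq k_\gamma\text{ for all }\gamma\in\Psi\},\qquad\Psi\subset\Phi.
$$
All these $\gamma^\vee$ are non-negative on $C$. Let $\alpha$ be the unique root with $\alpha^\vee\geq0$ on $C$ and $\alpha^\vee\leq0$ on $C'$. For $\gamma\in\Psi\setminus\{\alpha\}$, the form $\gamma^\vee$ is non-negative on $C'$ and positive on the interior of the panel $C\cap C'$. So if $\alpha\notin\Psi$, then $B$ itself contains $c'$. Otherwise move a point $x$ of the wall $\{\alpha^\vee=k_\alpha\}$ in a direction interior to $C\cap C'$ until it satisfies all the other inequalities. Then $S=x+C'$ meets $B$ exactly in its panel $x+(C\cap C')$. By Lemma~\ref{Lem_SC}, two apartments containing $S$ cover $B$.
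\end{proof}

The next proposition is the heart of the proof.

\begin{prop}\label{Prop_ray}
Assume (SC) and (wA4). Then any germ and any chamber at infinity lie in a common apartment, and (A4), (GG) and (CO) hold.
\end{prop}
\begin{proof}
Let $S$ and $T$ be Weyl chambers, $x$ the base point of $T$, and $R$ a ray of $T$. By Lemma~\ref{Lem_cover}, $R$ is covered by a finite set $\cE$ of apartments containing $\partial S$. By Lemma~\ref{Lem_convex}(c), one member of $\cE$ contains $\Delta_xT$ and one contains a sub-chamber of $T$. This proves the first claim and (A4). If $S$ is also based at $x$, then every member through $x$ contains $S$ by Corollary~\ref{Cor_cone}. This proves (GG).

Now let $S$ and $T$ be opposite. Among the members of $\cE$ containing $\Delta_xT$, choose $E$ with $E\cap R$ largest, and write $S=x+C$ in $E$. Suppose that $E\cap R$ has a last point $z$. The transition map from an apartment containing $T$ to $E$ fixes $z$ and carries $T$ onto $x-C$. Hence $x\in z+C=z+\partial S$. Some $E'\in\cE$ contains $z$ and a later point of $R$. By Corollary~\ref{Cor_cone} it contains $z+\partial S$, hence $x$. So $E'$ contains $\Delta_xT$ and a longer part of $R$ than $E$ does, a contradiction.

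Thus $R\subset E$, and $S\cup T\subset E$ by Lemma~\ref{Lem_convex}(b). No half-apartment of $E$ contains $S\cup T$, so $E$ is unique.
\end{proof}

Together with Proposition~\ref{Prop_COSC} we obtain:

\begin{corollary}\label{Cor_core}
(A4) and (SC) hold if and only if (GG) and (CO) hold.
\end{corollary}

\begin{prop}\label{Prop_sFC}
Assume (A4) and (SC), and let $\mu$ be a germ at $x$. Then every apartment $B$ is covered by finitely many Weyl chambers based at $x$, each lying in an apartment with $\mu$. In particular (sFC) and (LA) hold.
\end{prop}
\begin{proof}
By Proposition~\ref{Prop_ray} we have (GG) and (CO), and for each of the finitely many chambers $c\in\partial B$ some apartment contains $\mu$ and $x+c$. Let $y\in B$. By (A3), some Weyl chamber $U$ based at $y$ contains $x$. By Corollary~\ref{Cor_opposite}, some $T\subset B$ is opposite $U$. In the apartment given by (CO) we have $T=y+C$ and $x\in y-C$, so that $y\in x+\partial T$. Thus the chambers $x+c$ cover $B$. Condition (LA) now follows from Lemma~\ref{Lem_convex}(c).
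\end{proof}

\section{Retractions based at germs}\label{Sec_retr}

From now on $d$ is Weyl compatible. Put $N(u)=d(0,u)$, so that $d(y,z)=N(z-y)$ on $\MS$. We use three standard facts \cite{Bourbaki, Humphreys}. Every $\sW$-orbit meets $\Cf$. The inverse of the Cartan matrix of any $J\subset\Pi$ has non-negative entries. For a fundamental weight $\omega$ and $w\in\sW$, the vector $\omega-w\omega$ is a non-negative combination of $\Pi$.

\begin{lemma}\label{Lem_mono}
Let $p,q\in\MS$ and $J\subset\Pi$.
\begin{enumerate}[label=(\alph*)]
\item If $\alpha\in\Phi$ and $t$ lies between $0$ and $\alpha^\vee(p)$, then $N(p-t\alpha)\leq N(p)$.
\item If $p-q=\sum_{\beta\in J}c_\beta\beta$, where $c_\beta\geq0$ and $\beta^\vee(q)\geq0$ for all $\beta\in J$, then $N(q)\leq N(p)$.
\item If $p-q\in\sum_{\beta\in J}\Lambda\beta$ and $\beta^\vee(q)=0$ for all $\beta\in J$, then $N(q)\leq N(p)$.
\end{enumerate}
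\end{lemma}
\begin{proof}
(a) Equality holds at both ends, so we may assume $0<t<\alpha^\vee(p)$, replacing $\alpha$ by $-\alpha$ if necessary. By (W2), the wall $\{\alpha^\vee=t\}$ contains a point $m\in\seg(0,p)$. The reflection in this wall fixes $m$ and maps $0$ to $t\alpha$. Hence $d(t\alpha,p)\leq d(t\alpha,m)+d(m,p)=d(0,p)$.

(b) We use induction on $|J|$, and may assume that $J\neq\emptyset$ and all $c_\beta>0$. As the inverse Cartan matrix is non-negative, some $\beta\in J$ has $\beta^\vee(p-q)>0$, and so $\beta^\vee(p)>0$. If $c_\beta\leq\beta^\vee(p)$, apply (a) and then the induction hypothesis to $p-c_\beta\beta$. Otherwise replace $p$ by $s_\beta p$ and repeat. This preserves $N(p)$ and the hypotheses, and it lowers the sum of the coefficients. As the orbit of $p$ is finite, it happens only finitely often.

(c) The reflections $s_\beta$, $\beta\in J$, fix $q$. Applying them to $p$, we may assume $\beta^\vee(p-q)\geq0$ for all $\beta\in J$. Then $p-q$ has non-negative coefficients, and (b) applies.
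\end{proof}

\begin{remark}\label{Rem_germs}
By (a), $N(t\alpha)$ is non-decreasing in $|t|$. Expanding in the basis $\Pi$, we see that $N$ is bounded on every $\|\cdot\|$-ball.

We can also compare the two notions of germ. Since $N(\alpha^\vee(u)\alpha)=N(u-s_\alpha u)\leq2N(u)$, every $\|\cdot\|$-ball about $0$ contains a $d$-ball. If adjacent Weyl chambers have different $d$-germs, then for each $\alpha$ every $d$-ball about $0$ contains some $u$ with $\alpha^\vee(u)\neq0$. The same inequality then shows that $N(t\alpha)\to0$ as $t\to0$, so the two topologies coincide.
\end{remark}

Let $\mu$ be a germ at $x$ in an apartment $A$, and suppose that each $y\in X$ lies in an apartment $E$ with $\mu$. Let $r_{A,\mu}(y)$ be the image of $y$ under a transition map $E\to A$. This does not depend on the choices: a transition map between two choices of $E$ fixes $y$ and $\mu$, and an element of $W$ fixing a germ pointwise is trivial. The map $r=r_{A,\mu}$ is a retraction onto $A$ with $d(x,r(y))=d(x,y)$, so $r^{-1}(x)=\{x\}$. If $B$ is any apartment and $E$ contains $\mu$, then in charts of $B$ and $A$ the map $r$ agrees on $B\cap E$ with an element of $\WT$.

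\begin{prop}\label{Prop_A5}
(A4) and (SC) imply (A5).
\end{prop}
\begin{proof}
By Proposition~\ref{Prop_sFC}, $r=r_{A,\mu}$ is defined. Let $y$ and $z$ lie in an apartment $B$. Choose charts of $A$ and $B$ with $z-y\in\Cf$, and join $y$ to $z$ by a polygonal path with edge vectors $\alpha^\vee(z-y)\omega_\alpha$, $\alpha\in\Pi$. By Proposition~\ref{Prop_sFC} the edges can be cut into finitely many intervals, each lying in an apartment with $\mu$. Thus
$$
z-y=\sum_k u_k\qquad\text{and}\qquad r(z)-r(y)=\sum_k w_ku_k,
$$
where $w_k\in\sW$ and each $u_k$ is a non-negative multiple of a fundamental weight. Choose $w\in\sW$ with $q=w(r(z)-r(y))\in\Cf$. Then $(z-y)-q=\sum_k(u_k-ww_ku_k)$ is a non-negative combination of $\Pi$. Lemma~\ref{Lem_mono}(b) gives $d(r(y),r(z))=N(q)\leq d(y,z)$.
\end{proof}

\section{The building at infinity}\label{Sec_infinity}

The building at infinity requires only a coarse form of the triangle inequality.
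\begin{itemize}[leftmargin=4em]
\item[(cTI)] For each $u\in\MS$ there is $\lambda\in\Lambda$ such that $|d(v,f(y+u))-d(v,f(y))|\leq\lambda$ for all $v\in X$, $f\in\App$ and $y\in\MS$.
\end{itemize}
Condition (TI) implies (cTI), with $\lambda=N(u)$.

\begin{prop}\label{Prop_BI}
(A4) and (cTI) imply (BI).
\end{prop}
\begin{proof}
Let the apartments $A$ and $B$ share a Weyl chamber $S$, let $\phi\colon A\to B$ be the transition map, and let $P\subset A$ and $Q\subset B$ be parallel Weyl simplices. They have the same type. Composing the translations that lead from $P$ to $Q$ gives a bijection $\tau\colon P\to Q$ which maps sub-faces to sub-faces. Adding the corresponding bounds from (cTI), we find $\lambda$ with
$$
|d(v,\tau x)-d(v,\phi x)|=|d(v,\tau x)-d(v,x)|\leq\lambda\qquad\text{for all }x\in P,\ v\in S.
$$
By (W1), $Q$ is a translate of $\phi(P)$ in $B$.

For $A=B$ this says that $\partial A$ is the Coxeter complex of directions in $A$. In general it says that $\phi$ induces an isomorphism $\partial A\to\partial B$ fixing $\partial A\cap\partial B$. Translations respect faces, so the face relation descends to $\partial X$ and each $\partial A$ is closed under taking faces. By (A4), any two elements of $\partial X$ lie in a common $\partial A$. Hence $\partial X$ is a simplicial complex satisfying the building axioms (B0), (B1) and (B2$''$) of \cite[Section~4.1]{AB}.
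\end{proof}

It remains to treat (sFC). We show that where a segment leaves a gap on the straight line between its end points, it contains an interval in a root direction of comparable length. Copies of that interval then bridge the gap.

\begin{prop}\label{Prop_BD}
(sFC) implies (cTI).
\end{prop}
\begin{proof}
Fix $v\in X$ and $f\in\App$, and choose a germ $\mu$ at $v$ in an apartment $A$, which we identify with $\MS$. Condition (sFC) for one-point segments shows that $r_{A,\mu}$ is defined. Put $\rho=r_{A,\mu}\circ f$ and $\delta(y,z)=\|\rho(y)-\rho(z)\|$. By (sFC), each segment in $\MS$ is covered by finitely many convex sets on each of which $\rho$ agrees with an element of $W$. As $\|\cdot\|$ is additive along lines, we get
\begin{itemize}
\item[$(**)$] $\delta(y,z)\leq\|y-z\|$ for every interval $[y,z]$ of a line that is contained in some segment.
\end{itemize}

We claim that $\delta(y,y+t\omega)\leq\kappa t$ for all $y\in\MS$, $t>0$ and $\omega=\omega_\alpha$, where the integer $\kappa$ depends only on $\Phi$. The claim gives $\delta(y,y+u)\leq\kappa\|u\|$ for all $u$. Since $d(v,f(y))=d(v,\rho(y))$, and $N$ is bounded on $\|\cdot\|$-balls by Remark~\ref{Rem_germs}, (cTI) then follows from the triangle inequality in $A$.

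To prove the claim, translate so that $y=0$, and cover $Z=\seg(0,t\omega)$ as above. The covering sets cut $[0,t]$ into finitely many intervals $[a,b]$ such that either $[a,b]\omega$ lies in one of these sets or $(a,b)\omega$ misses $Z$. It suffices to show $\delta(a\omega,b\omega)\leq\kappa(b-a)$ for each of them. In the first case $\delta(a\omega,b\omega)=(b-a)\|\omega\|$.

In the second case, (W2) gives $p\in Z$ with $\alpha^\vee(p)=(a+b)/2$. Put $J=\Pi\setminus\{\alpha\}$ and write $p=s\omega+e$ with $e\in\sum_{\beta\in J}\Lambda\beta$. Lemma~\ref{Lem_mono}(c), applied to $p$ and to $t\omega-p$, shows that $s\omega\in Z$. Hence $s\notin(a,b)$, and $|\alpha^\vee(e)|\geq(b-a)/2$. Inverting the Cartan matrix of $J$ expresses $\alpha^\vee(e)$ as an $F$-linear combination of the values $\beta^\vee(e)=\beta^\vee(p)$, where $\beta\in J$ runs over the irreducible component of $\alpha$. So for one such $\beta$ and some positive integer $m$ we have
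$$
b-a\leq m\,|\beta^\vee(p)|.
$$
Lemma~\ref{Lem_mono}(a), applied to $p$ and to $t\omega-p$, shows that the interval from $p$ to $s_\beta p$ lies in $Z$. By $W$-invariance of $d$, every interval $[z,z+h\gamma]$ with $\gamma\in\sW\beta$ and $|h|\leq(b-a)/m$ therefore lies in a segment.

The orbit $\sW\beta$ spans the same subspace of $V$ as its irreducible component. So $\omega=\sum_{\gamma\in\sW\beta}n_\gamma\gamma$ with coefficients $n_\gamma\in F$, which we fix once for each pair $\alpha,\beta$. Join $a\omega$ to $b\omega$ by a polygonal path with edge vectors $(b-a)n_\gamma\gamma$. Each edge is a finite union of intervals to which $(**)$ applies. Hence $\delta(a\omega,b\omega)\leq(b-a)\sum_\gamma|n_\gamma|\,\|\gamma\|$, which proves the claim.
\end{proof}

\begin{remark}\label{Rem_segments}
Suppose that every segment lies in the convex hull of its end points, as it does for the standard metric and for the Euclidean metric. Then (sFC) gives (A5) directly: one cuts a segment successively at the walls of the covering sets, as in \cite[Lemma~7.9]{BS}. In general a segment can leave the convex hull, for example for the maximum metric in type $A_1\times A_1$, and a cut may then create new crossings of walls. The proofs of Propositions~\ref{Prop_A5} and~\ref{Prop_BD} are designed to include such metrics.
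\end{remark}

\end{document}
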